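\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\omm}{[\mathbb{N}]^\mathbb{N}}
\newcommand{\oom}{\mathbb{N}^\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\GS}{\mathcal{G}_{\mathcal{S}}}
\newcommand{\bp}{\mathbf{\Pi}^1_1}
\newcommand{\bst}{\mathbf{\Sigma}^1_2}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\LO}{\mathrm{LO}}
\DeclareMathOperator{\ran}{ran}
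\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\key}{key}

\begin{document}

\title{Complexity and orthogonality below Borel graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E15; Secondary 05C15}
\keywords{Borel chromatic number, shift graph, $\Sigma^1_2$-complete, antibasis, Hedetniemi's conjecture}

\begin{abstract}
We show that every basis for the Borel graphs of infinite Borel chromatic number has size at least continuum, whatever the complexity of its members. In fact, there are continuum many closed subgraphs of the shift graph with infinite Borel chromatic number such that the product of any two is Borel $3$-colorable. We also prove that, for each finite $n\geq 3$, Borel $n$-colorability is $\bst$-complete below every Borel graph that is not Borel $n$-colorable. These results strengthen a theorem of Todor\v{c}evi\'c and Vidny\'anszky, and answer two of their questions and a question of He.
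\end{abstract}

\maketitle

\section{Introduction}

A graph $\G=(X,E)$ on a standard Borel space $X$ is \emph{Borel} if its edge relation $E$, which is symmetric and irreflexive, is a Borel subset of $X^2$. We write $\Hh\leq_B\G$, and say that $\Hh$ is \emph{below} $\G$, if some Borel map from the vertices of $\Hh$ to those of $\G$ preserves edges. The \emph{Borel chromatic number} $\chi_B(\G)$ is the least $\kappa\in\{1,2,\dots,\aleph_0\}$ such that $\G$ is below the complete graph $K_\kappa$. If there is no such $\kappa$, it is said to be uncountable. These definitions make sense for arbitrary edge relations as well.

A basic problem of the area is to describe the obstructions to Borel colorability. Call a family $\mathcal{B}$ of graphs on standard Borel spaces a \emph{$\kappa$-basis} if, for every Borel graph $\G$, we have $\chi_B(\G)\geq\kappa$ exactly when some member of $\mathcal{B}$ is below $\G$. We put no definability requirement on $\mathcal{B}$ or on its members. Kechris, Solecki and Todor\v{c}evi\'c \cite{KST} found a one element basis, the graph $\mathbb{G}_0$, for uncountable Borel chromatic number. Carroy, Miller, Schrittesser and Vidny\'anszky \cite{CMSV} found a one element $3$-basis.

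Between these two thresholds the situation is different. The central example is the \emph{shift graph} $\GS$ on the space $\omm$ of infinite subsets of $\N$, in which $x$ is joined to $\Sh(x)=x\setminus\{\min x\}$. By the Galvin--Prikry theorem $\chi_B(\GS)=\aleph_0$. Following antibasis results of Conley and Miller \cite{CM} and Pequignot \cite{Peq}, Todor\v{c}evi\'c and Vidny\'anszky \cite[Theorem 1.3]{TV} proved that the closed sets $C\subset\omm$ for which the induced subgraph $\GS|_C$ has finite Borel chromatic number form a $\bst$-complete set. They deduced that no countable, or even analytically parametrized, family of Borel graphs is an $\aleph_0$-basis. Their theorem has since been transferred to regular acyclic graphs \cite{BCGGRV}, to homomorphism problems \cite{Tho,GV} and to Borel asymptotic dimension \cite{GH}.

A complexity computation only excludes bases that are simply definable. It does not rule out even a single graph with a coanalytic edge relation. To exclude all small bases one has to look at products. Recall that two vertices of $\G\times\Hh$ are adjacent if they are adjacent in both coordinates, so that a graph is below $\G\times\Hh$ if and only if it is below both factors.

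\begin{question}[{\cite[Questions 5.3 and 5.4]{TV}}]\label{q:TV}
\leavevmode
\begin{enumerate}
\item Is there a one element $\aleph_0$-basis whose member has a coanalytic edge relation?
\item Can Borel subgraphs $\G,\Hh$ of $\GS$ satisfy $\chi_B(\G\times\Hh)<\min\{\chi_B(\G),\chi_B(\Hh)\}$?
\end{enumerate}
\end{question}

The closest result is a recent one of He \cite{He}, who constructed Borel graphs of Borel chromatic numbers $\aleph_0$ and $4$ whose product is Borel $3$-colorable. It follows that there is no one element $4$-basis. He asked whether both factors can have infinite Borel chromatic number and, more generally, which triples of values occur \cite[Question 4.2]{He}.

Our main result settles these questions.

\begin{theorem}\label{t:main}
Let $B\subset\omm$ be a Borel set with $\chi_B(\GS|_B)=\aleph_0$ and let $A\subset\oom$ be $\bst$. There is a closed set $C\subset\oom\times\oom\times\omm$ such that the graphs $\G_{z,r}=\GS|_{C_{(z,r)}}$ are below $\GS|_B$ and
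\begin{enumerate}
\item $\chi_B(\G_{z,r})\leq 3$ if $z\in A$, and $\chi_B(\G_{z,r})=\aleph_0$ if $z\notin A$,
\item $\chi_B(\G_{z,r}\times\G_{z,r'})\leq 3$ whenever $r\neq r'$.
\end{enumerate}
Consequently, for $4\leq\kappa\leq\aleph_0$ every $\kappa$-basis has at least $2^{\aleph_0}$ elements.
\end{theorem}

For $B=\omm$ and a fixed $r$, item (1) is the hardness theorem of \cite{TV}. Both new bounds are optimal. Up to Borel isomorphism there are only $2^{\aleph_0}$ Borel graphs, and for $z\notin A$ the number $3$ in (2) cannot be lowered, as there is a one element $3$-basis. An antibasis theorem of the same shape, for directed graphs and two colors, is \cite[Theorem 1.3]{CMSV}.

One might still hope that the high complexity is tied to the shift graph, and that below some other graph the obstructions to colorability are simple. For finitely many colors this never happens.

\begin{theorem}\label{t:local}
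Let $4\leq\kappa\leq\aleph_0$ and let $\G$ be a Borel graph with $\chi_B(\G)\geq\kappa$. If $\kappa=\aleph_0$, assume also that $\chi_B(\G\times\GS)=\aleph_0$. Then for every $\bst$ set $A\subset\oom$ there is a Borel family $(\G_z)_{z\in\oom}$ of graphs below $\G$ such that
\[\chi_B(\G_z)<\kappa\iff z\in A.\]
Consequently, given countably many Borel graphs $\Hh_j$ with $\chi_B(\Hh_j)\geq\kappa$, there is a Borel graph $\G'\leq_B\G$ with $\chi_B(\G')\geq\kappa$ such that no $\Hh_j$ is below $\G'$.
\end{theorem}

In particular, if $4\leq\kappa<\aleph_0$, then the class of Borel graphs with $\chi_B\geq\kappa$ has no $\leq_B$-minimal element. The additional hypothesis for $\kappa=\aleph_0$ holds in many cases (Proposition \ref{p:cases}), but we do not know whether it can be dropped.

Both theorems come from a general statement about families of graphs indexed by trees. Let $\Tr$ be the space of trees on $\N$. We identify $x\in\omm$ with its increasing enumeration, and for $f\in\oom$ we write
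\[f\preceq x\iff(\exists k)(\forall m)\ f(m)\leq x(m+k).\]
Note that $f\preceq x$ if and only if $f\preceq\Sh(x)$.

\begin{theorem}\label{t:general}
Let $\kappa\leq\aleph_0$ and let $(\Gamma(T))_{T\in\Tr}$ be a Borel family of graphs with $\chi_B(\Gamma(T))\geq\kappa$ for every well-founded $T$. Let $A\subset\oom$ be $\bst$. Then there is a Borel map $(z,y)\mapsto T_{z,y}$ from $\oom\times(\oom)^2$ to $\Tr$ such that the following hold for every $z$.
\begin{enumerate}
\item If $z\notin A$, then for every $r$ the disjoint sum $\bigsqcup_{w\in\oom}\Gamma(T_{z,(r,w)})$ has Borel chromatic number at least $\kappa$.
\item If $z\in A$, then there is a Borel map that assigns to each $y$ a branch of $T_{z,y}$.
\item There is a Borel map $\theta$, defined for $y\neq y'$ and $x\in\omm$, such that $\theta(y,y',x)=\theta(y,y',\Sh(x))$, and this value is a branch of $T_{z,y}$, a branch of $T_{z,y'}$, or some $f\in\oom$ with $f\not\preceq x$.
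\end{enumerate}
\end{theorem}

Here and below, a branch means an infinite branch. When a map has values of several kinds, the kind is understood to be part of the value.

Items (1) and (2) are a variant of the diagonalization in \cite[Theorem 1.6]{TV}, and the use of non-dominating sets is also taken from that paper. The new point is (3). Each $y$ claims to be the least witness to the colorability of one of the sums, and a branch of $T_{z,y}$ refutes this claim. As in Rosser's argument, two different claims cannot both be right, and to find a wrong one it is enough to compare two linear orders. This cannot be done in a Borel way (see Remark \ref{r:det}). However, a vertex $x$ of the shift graph either grows fast enough to perform the comparison, or is slow enough for its component to be colored.

Section \ref{s:prel} fixes the notation and recalls the results we use. Theorem \ref{t:general} is proved in Section \ref{s:general}, and Theorems \ref{t:main} and \ref{t:local} in Section \ref{s:col}. In Section \ref{s:hed} we determine the possible Borel chromatic numbers of products and list what remains open.

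\section{Preliminaries and notations}\label{s:prel}

Our reference for descriptive set theory is \cite{Kec}. Sections of a subset of a product are denoted by subscripts. A \emph{Borel family of graphs} $(\G_p)_{p\in P}$ is given by Borel sets $V\subset P\times X$ and $E\subset P\times X^2$ with $\G_p=(V_p,E_p)$. Its \emph{disjoint sum} $\bigsqcup_p\G_p$ is the Borel graph on $V$ in which $(p,v)$ and $(p',v')$ are adjacent if $p=p'$ and $vE_pv'$.

\begin{fact}\label{f:upper}
If $(\G_p)_{p\in P}$ and $(\Hh_p)_{p\in P}$ are Borel families of graphs, then the set $\{p:\G_p\leq_B\Hh_p\}$ is $\bst$. In particular, so is $\{p:\chi_B(\G_p)<\kappa\}$ for each $\kappa\leq\aleph_0$.
\end{fact}

This is the standard computation with Borel codes; see \cite[Section 4]{TV}. A Borel map into $2^\N$ is given by a sequence of Borel codes, and the statement that such a sequence defines a homomorphism from $\G_p$ to $\Hh_p$ is $\bp$.

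The next fact allows us to pass from Borel families to closed subgraphs of $\GS$.

\begin{fact}[{\cite[Lemmas 4.2 and 4.4]{TV}}]\label{f:closed}
\leavevmode
\begin{enumerate}
\item There is a continuous injection $\iota\colon\oom\times\omm\to\omm$ that is an isomorphism of $\bigsqcup_{w\in\oom}\GS$ with $\GS|_{\ran(\iota)}$.
\item For every Borel set $D\subset\oom\times\omm$ there is a closed set $C\subset\oom\times\omm$ such that $\GS|_{C_s}\leq_B\GS|_{D_s}$ for all $s$, and the two graphs have the same Borel chromatic number whenever $\chi_B(\GS|_{D_s})\geq3$.
\end{enumerate}
\end{fact}

We need two properties of $\preceq$. They are versions of an argument from the proof of \cite[Lemma 4.6]{TV} and of an observation of Di Prisco and Todor\v{c}evi\'c \cite{DT}, \cite[Lemma 4.5]{TV}. Since $\preceq$ differs slightly from the relation used there, we give the proofs.

\begin{lemma}\label{l:borel}
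If $P$ is Polish and $F\subset P\times\oom$ is closed, then the set $\{(p,x):(\exists f\in F_p)\ f\preceq x\}$ is Borel.
\end{lemma}

\begin{proof}
It suffices to see that for fixed $k$ the set of $(p,x)$ such that some $f\in F_p$ satisfies $f(m)\leq x(m+k)$ for all $m$ is closed. Suppose that $(p_j,x_j)\to(p,x)$, with witnesses $f_j$. For each $m$ the sequence $(f_j(m))_j$ is bounded. Hence a subsequence of $(f_j)_j$ converges, and its limit is a witness for $(p,x)$.
\end{proof}

\begin{lemma}\label{l:nondom}
There is a Borel map $c\colon\oom\times\omm\to3$ such that $c(f,x)\neq c(f,\Sh(x))$ whenever $f\not\preceq x$.
\end{lemma}

\begin{proof}
Given $f$, put $m_0=0$, $m_{j+1}=m_j+f(j)+1$ and $I_j=[m_j,m_{j+1})$. Let $U_f$ be the set of all $x$ such that the first interval $I_j$ meeting $x$ contains exactly two points of $x$. If $x\in U_f$, then $\Sh(x)\notin U_f$.

Suppose that no $\Sh^i(x)$ is in $U_f$. Then each $I_j$ contains at most one point of $x$, so $x(j+1)\geq m_{j+1}>f(j)$ for all $j$, and $f\preceq x$. Thus, for $f\not\preceq x$, there is a least $i$ with $\Sh^i(x)\in U_f$. Let $c(f,x)=2$ if $i=0$, and let $c(f,x)$ be the parity of $i$ otherwise. For $f\preceq x$ let $c(f,x)=0$. This map is as required.
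\end{proof}

Let $\LO$ be the compact space of strict linear orders on $\N$. For $L\in\LO$ and $a\in\N$, let $L\res a$ be the set of $L$-predecessors of $a$, ordered by $L$. The order type of a well-order $L$ is denoted by $|L|$. Initial segments may be empty or equal to the whole order. A \emph{resolution} of a pair $(L,L')\in\LO^2$ is an infinite descending sequence in one of the two orders, or an isomorphism of one of them onto an initial segment of the other.

\section{General results}\label{s:general}

In this section we prove Theorem \ref{t:general}. The first two lemmas produce resolutions, and the third turns resolutions into branches of trees.

The following lemma is the main step. It combines the usual proof of the comparability of well-orders by partial isomorphisms (see \cite[Chapter V]{Sim}) with the idea that fast growing functions encode hyperarithmetic information (see \cite{Sol}). What matters for us is that the output does not change along the edges of $\GS$.

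\begin{lemma}\label{l:compare}
There is a Borel map $\rho$ on $\LO^2\times\omm$ such that $\rho(L,L',x)=\rho(L,L',\Sh(x))$, and this value is either a resolution of $(L,L')$ or some $f\in\oom$ with $f\not\preceq x$.
\end{lemma}

\begin{proof}
The \emph{code} of a bijection $\pi$ between two subsets of $\N$ is the function $f\in\oom$ with $f(2i)=\pi(i)$ for $i\in\dom(\pi)$, $f(2j+1)=\pi^{-1}(j)$ for $j\in\ran(\pi)$, and value $0$ elsewhere. For fixed $a,b$, the set of triples $(L,L',f)$ such that $f$ is the code of an isomorphism $L\res a\to L'\res b$ is closed. Define
\[R=\{(a,b):\text{some isomorphism $L\res a\to L'\res b$ has a code $f\preceq x$}\}.\]
By Lemma \ref{l:borel}, $R\subset\N^2$ is a Borel function of $(L,L',x)$. It does not change if $x$ is replaced by $\Sh(x)$. We will define $\rho$ from $L$, $L'$ and $R$ alone.

Restricting a bijection does not increase any value of its code. Therefore
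\begin{equation}\label{e:restrict}
\text{if $\pi$ witnesses $(a,b)\in R$, then $(a_1,\pi(a_1))\in R$ for all $a_1<_La$.}
\end{equation}
Note also that a nonempty subset $D$ of a linear order on $\N$ with no least element yields a descending sequence in a Borel way: at each step take the numerically smallest element of $D$ that is below all the earlier terms.

\emph{Case 1. $R$ is not the graph of a partial function.} Then the set
\[D=\{b':(\exists a)(\exists b<_{L'}b')\ (a,b)\in R\text{ and }(a,b')\in R\}\]
is nonempty. Let $b'\in D$, take $a$ and $b$ as in the definition, and let $\pi$ and $\pi'$ witness that $(a,b)$ and $(a,b')$ are in $R$. Put $a_1=(\pi')^{-1}(b)$. By \eqref{e:restrict}, both $(a_1,b)$ and $(a_1,\pi(a_1))$ are in $R$, and $\pi(a_1)<_{L'}b$. So $b\in D$. Hence $D$ has no $L'$-least element, and we output a descending sequence in $L'$.

\emph{Case 2. Case 1 fails, and $R^{-1}$ is not the graph of a partial function.} By symmetry we can output a descending sequence in $L$.

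\emph{Case 3. $R$ is the graph of a partial injection.} By \eqref{e:restrict}, $R$ is an isomorphism of an initial segment of $L$ onto an initial segment of $L'$. If $\dom(R)=\N$, we output the resolution $R$. If not, but $\ran(R)=\N$, we output $R^{-1}$. Suppose that neither set is $\N$. If $\N\setminus\dom(R)$ has no $L$-least element, or $\N\setminus\ran(R)$ has no $L'$-least element, we output a descending sequence. Otherwise let $a$ and $b$ be these least elements. Then $R$ is itself an isomorphism $L\res a\to L'\res b$, while $(a,b)\notin R$. So its code $f$ satisfies $f\not\preceq x$, and we output $f$.
\end{proof}

If one of the orders is a fixed well-order, no help from $x$ is needed.

\begin{lemma}\label{l:wo}
If $L\in\LO$ is a well-order, then there is a Borel map that assigns to each $L'\in\LO$ a resolution of $(L,L')$.
\end{lemma}

\begin{proof}
By recursion along $L$, let $\pi(a)$ be the $L'$-least element of the set $\N\setminus\{\pi(a'):a'<_La\}$, and stop if there is no such element. By induction along $L$, the set of $L'$ for which $\pi(a)$ is defined is Borel, and $\pi(a)$ is a Borel function of $L'$ on it. The range of $\pi$ is an initial segment of $L'$. If the recursion never stops, then $\pi$ is a resolution. If it stops and $\ran(\pi)=\N$, then $\pi^{-1}$ is one. In the remaining case $\N\setminus\ran(\pi)$ is nonempty and has no $L'$-least element, so it yields a descending sequence.
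\end{proof}

Next we go through the proof of the Novikov--Kond\^o uniformization theorem \cite[Section 36]{Kec}, keeping track of the reasons for which a point is rejected.

\begin{lemma}\label{l:kondo}
Let $P\subset\oom\times\oom$ be $\bp$. There are Borel maps $(p,u)\mapsto L_{p,u}\in\LO$ and $(p,u)\mapsto T_{p,u}\in\Tr$ with the following properties.
\begin{enumerate}
\item If $T_{p,u}$ is well-founded, then $u\in P_p$ and $L_{p,u}$ is a well-order.
\item If $P_p\neq\emptyset$, then $T_{p,u}$ is well-founded for some $u$.
\item There is a Borel map which, given $p$, $u\neq u'$ and a resolution of $(L_{p,u},L_{p,u'})$, returns a branch of $T_{p,u}$ or a branch of $T_{p,u'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a continuous map $(p,u)\mapsto L_{p,u}$ such that $u\in P_p$ if and only if $L_{p,u}$ is a well-order \cite[27.12]{Kec}. We suppress $p$ where possible. A \emph{refutation} of $u$ is either an infinite descending sequence in $L_u$, or a pair $(u',\pi)$ such that $\pi$ is an isomorphism of $L_{u'}$ onto an initial segment of $L_u$ and one of the following holds:
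\begin{itemize}
\item $\ran(\pi)\neq\N$;
\item $\ran(\pi)=\N$, and there is an $m$ such that $u'(j)=u(j)$ and $\pi(j)=j$ for all $j<m$, and either $u'(m)<u(m)$, or $u'(m)=u(m)$ and $\pi(m)<_{L_u}m$.
\end{itemize}

Coding refutations by elements of $\oom$, the set $Z$ of all triples $(p,u,v)$ such that $v$ is a refutation of $u$ is Borel. By \cite[13.7 and 15.2]{Kec} there are a closed set $F\subset\oom$ and a continuous bijection $h\colon F\to Z$ with Borel inverse. The set of $(p,u,f)$ such that $f\in F$ and the first two coordinates of $h(f)$ are $p$ and $u$ is closed. So it is the set of branches of a tree on $\N^3$. Let $T_{p,u}$ be the section of this tree at $(p,u)$. Then $T_{p,u}$ is well-founded if and only if $u$ has no refutation, and $h^{-1}$ converts refutations of $u$ to branches of $T_{p,u}$. In particular, (1) holds.

For (2), assign to each $u\in P_p$ the sequence of ordinals
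\[\key(u)=\big(|L_u|,\ u(0),\ |L_u\res0|,\ u(1),\ |L_u\res1|,\ \dots\big).\]
If $u\in P_p$ and $(u',\pi)$ is a refutation of $u$, then $u'\in P_p$ and $|L_{u'}\res j|=|L_u\res\pi(j)|$ for all $j$, so $\key(u')$ is lexicographically smaller than $\key(u)$. Hence it is enough to find an element of $P_p$ with the least key.

Minimizing the coordinates of the keys one after the other gives a sequence $s=(\alpha,k_0,\alpha_0,k_1,\alpha_1,\dots)$, which is lexicographically at most every key. For each $j$ choose $u_j\in P_p$ whose key agrees with $s$ up to and including $\alpha_j$. Then $u_j\to u=(k_0,k_1,\dots)$, so $L_{u_j}\to L_u$. If $a<_{L_u}b$, then $a<_{L_{u_j}}b$ for all large $j$, and thus $\alpha_a<\alpha_b$. Also $\alpha_a<\alpha$ for every $a$. It follows that $L_u$ is a well-order with $|L_u|\leq\alpha$ and $|L_u\res a|\leq\alpha_a$ for all $a$. So $u\in P_p$ and $\key(u)$ is coordinatewise at most $s$. Therefore $\key(u)=s$.

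For (3) it suffices to find, in a Borel way, a refutation of $u$ or of $u'$. A descending sequence is already one. By symmetry, we may assume that the resolution is an isomorphism $\pi$ of $L_{u'}$ onto an initial segment of $L_u$. If $\ran(\pi)\neq\N$, then $(u',\pi)$ refutes $u$. Otherwise, as $u\neq u'$, there is a least $m$ such that $u(m)\neq u'(m)$ or $\pi(m)\neq m$. If $(u',\pi)$ does not refute $u$, then either $u(m)<u'(m)$, or $u(m)=u'(m)$ and $m<_{L_u}\pi(m)$. The last inequality means that $\pi^{-1}(m)<_{L_{u'}}m$. So in both cases $(u,\pi^{-1})$ refutes $u'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
Fix a homeomorphism $\langle\cdot,\cdot,\cdot\rangle\colon 2\times\oom\times\oom\to\oom$, and a $\bp$ set $U\subset\oom\times(\oom)^3$ that is universal for the $\bp$ subsets of $(\oom)^3$. Put
\[P=\{(e,z,u):(e,e,z,u)\in U\}.\]
Apply Lemma \ref{l:kondo} to $P$, with the pair $(e,z)$ in the role of $p$. We obtain orders $L_{e,z,u}$ and trees $T_{e,z,u}$. The graphs
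\[\G_{e,z,r}=\bigsqcup_{w\in\oom}\Gamma\big(T_{e,z,\langle1,r,w\rangle}\big)\]
form a Borel family. By Fact \ref{f:upper} and the assumption on $A$, there are $\bp$ sets $K$ and $A'$ such that
\[\chi_B(\G_{e,z,r})<\kappa\iff(\exists w)\ (e,z,r,w)\in K,\qquad z\in A\iff(\exists w)\ (z,w)\in A'.\]
Consider the $\bp$ set
\[Q=\{(e,z,\langle0,r,w\rangle):(z,w)\in A'\}\cup\{(e,z,\langle1,r,w\rangle):(e,z,r,w)\in K\}\]
and fix $e$ with $U_e=Q$. Then $P_{(e,z)}=Q_{(e,z)}$ for every $z$. We show that the trees $T_{z,(r,w)}=T_{e,z,\langle1,r,w\rangle}$ are as required.

\smallskip
\textsc{Claim.} \emph{If $Q_{(e,z)}\neq\emptyset$, then $z\in A$, and there is a $u_0$ of the form $\langle0,r,w\rangle$ such that $T_{e,z,u_0}$ is well-founded.}
\smallskip

By Lemma \ref{l:kondo}, there is a $u_0=\langle i,r,w\rangle\in Q_{(e,z)}$ such that $T_{e,z,u_0}$ is well-founded. Suppose that $i=1$. Then $\chi_B(\G_{e,z,r})<\kappa$ by the definition of $Q$. But $\Gamma(T_{e,z,u_0})$ is one of the summands of $\G_{e,z,r}$, and its Borel chromatic number is at least $\kappa$, a contradiction. So $i=0$ and $(z,w)\in A'$, which proves the claim.

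If $\chi_B(\G_{e,z,r})<\kappa$ for some $r$, then $Q_{(e,z)}\neq\emptyset$, so $z\in A$. This is (1).

If $z\in A$, then again $Q_{(e,z)}\neq\emptyset$. Take $u_0$ as in the claim, so that $L_{e,z,u_0}$ is a well-order. Every $u=\langle1,r,w\rangle$ differs from $u_0$. Lemma \ref{l:wo} followed by Lemma \ref{l:kondo}(3) gives, as a Borel function of $u$, a branch of $T_{e,z,u_0}$ or of $T_{e,z,u}$. The first tree has no branches, so (2) holds.

Finally, let $y=(r,w)$ and $y'=(r',w')$ be distinct, and put $u=\langle1,r,w\rangle$ and $u'=\langle1,r',w'\rangle$. Consider $\rho(L_{e,z,u},L_{e,z,u'},x)$, where $\rho$ is given by Lemma \ref{l:compare}. If it is a function $f\not\preceq x$, let $\theta(y,y',x)=f$. If it is a resolution, let $\theta(y,y',x)$ be the branch that Lemma \ref{l:kondo}(3) obtains from it. This proves (3).
\end{proof}

\section{Consequences on graph colorings}\label{s:col}

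We now apply Theorem \ref{t:general} to two families $\Gamma$. The first one works for all graphs below the shift graph.

\begin{theorem}\label{t:belowshift}
Let $\G\leq_B\GS$ be a Borel graph with $\chi_B(\G)\geq4$, and let $A\subset\oom$ be $\bst$. There is a Borel family $(\G_{z,r})_{z,r\in\oom}$, each member of which is the restriction of $\bigsqcup_{w\in\oom}\G$ to a union of connected components, such that
\begin{enumerate}
\item $\chi_B(\G_{z,r})\leq3$ if $z\in A$, and $\chi_B(\G_{z,r})=\chi_B(\G)$ if $z\notin A$,
\item for every $z$, the graph $\bigsqcup_{r\neq r'}\G_{z,r}\times\G_{z,r'}$ is Borel $3$-colorable.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\phi$ be a Borel homomorphism from $\G$ to $\GS$. For $T\in\Tr$, let $\Gamma(T)$ be the restriction of $\G$ to
\[\{v: f\not\preceq\phi(v)\text{ for every branch $f$ of $T$}\}.\]
This set is a union of components of $\G$, and the graphs $\Gamma(T)$ form a Borel family by Lemma \ref{l:borel}. If $T$ is well-founded, then $\Gamma(T)=\G$. Apply Theorem \ref{t:general} with $\kappa=\chi_B(\G)$, and let
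\[\G_{z,r}=\bigsqcup_{w\in\oom}\Gamma(T_{z,(r,w)}).\]
We write the vertices of $\G_{z,r}$ as $(y,v)$, where $y=(r,w)$. Let $c$ be the map from Lemma \ref{l:nondom}.

We have $\G_{z,r}\leq_B\G$, so for $z\notin A$ the equality in (1) follows from Theorem \ref{t:general}(1). If $z\in A$, let $\beta(y)$ be a branch of $T_{z,y}$ that depends on $y$ in a Borel way. Then $\beta(y)\not\preceq\phi(v)$ for every vertex $(y,v)$, so $(y,v)\mapsto c(\beta(y),\phi(v))$ is a Borel $3$-coloring.

For (2), consider a vertex $((y,v),(y',v'))$ of $\G_{z,r}\times\G_{z,r'}$, where $r\neq r'$. Then $y\neq y'$, so $f=\theta(y,y',\phi(v))$ is defined. If $\theta$ returns $f$ as a branch of $T_{z,y'}$, then $f\not\preceq\phi(v')$, and we give the vertex the color $c(f,\phi(v'))$. In the other two cases $f\not\preceq\phi(v)$, and we give it the color $c(f,\phi(v))$.

This assignment is Borel. Along an edge of the product, $y$ and $y'$ stay fixed, while both $\phi(v)$ and $\phi(v')$ move along an edge of $\GS$. Hence $\theta$ takes the same value, of the same kind, at the two endpoints. By Lemma \ref{l:nondom}, they receive different colors.
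\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Theorem \ref{t:belowshift} to $\GS|_B$, and call the resulting graphs $\Hh_{z,r}$. They are induced subgraphs of $\bigsqcup_w\GS$ and are below $\GS|_B$. With $\iota$ as in Fact \ref{f:closed}(1), let
\[D=\{(z,r,\iota(w,x)):(w,x)\text{ is a vertex of }\Hh_{z,r}\}.\]
As an injective Borel image of a Borel set, $D$ is Borel, and $\GS|_{D_{(z,r)}}$ is Borel isomorphic to $\Hh_{z,r}$. Identify $(\oom)^2$ with $\oom$ and let $C$ be given by Fact \ref{f:closed}(2). Then $\G_{z,r}\leq_B\Hh_{z,r}$, and $\chi_B(\G_{z,r})=\aleph_0$ for $z\notin A$. Items (1) and (2) follow.

Now let $4\leq\kappa\leq\aleph_0$ and let $\mathcal{B}$ be a $\kappa$-basis. Take $A=\emptyset$ and fix any $z$. Each $\G_{z,r}$ has a member of $\mathcal{B}$ below it. A member that is below both $\G_{z,r}$ and $\G_{z,r'}$, where $r\neq r'$, would be below their product. This is impossible, as the product is a Borel graph of Borel chromatic number less than $\kappa$. So $|\mathcal{B}|\geq2^{\aleph_0}$.
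\end{proof}

We turn to Theorem \ref{t:local}. Theorem \ref{t:belowshift} can be applied to $\G\times\GS$, but we have no lower bound on the Borel chromatic number of this product in terms of $\chi_B(\G)$. For finitely many colors we replace the shift graph by graphs for which such a bound can be proved.

Fix a finite $n\geq3$. For $T\in\Tr$, let $T^+$ be the union of $T$ and the well-founded tree $\{\emptyset\}\cup\{t\neq\emptyset:|t|\leq t(0)\}$. It has the same branches as $T$, and each of its levels $T^+_k=T^+\cap\N^k$ is nonempty. The graph $\W(T)$ has as vertices the pairs $(k,u)$ with $k\in\N$ and $u\colon T^+_k\to n$. Two vertices $(k,u)$ and $(l,u')$ are adjacent if
\[u(t\res k)\neq u'(t\res l)\quad\text{for all }t\in T^+_{\max\{k,l\}}.\]
Extending the functions $u$ by zeros to $\N^k$, we view $(\W(T))_{T\in\Tr}$ as a Borel family. Every branch $\beta$ of $T$ gives the $n$-coloring
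\begin{equation}\label{e:dict}
(k,u)\mapsto u(\beta\res k).
\end{equation}

This is an infinite version of the long code of complexity theory \cite{BGS}. Copies of $K_3^{\N}$ are glued along compatible finite sequences in a similar way in \cite[Section 3]{He}. The next lemma is a two-function form of a theorem of Greenwell and Lov\'asz \cite{GL}. For Borel colorings of $K_3^\N$, see \cite[Section 5]{GV} and \cite[Lemma 3.3]{He}.

\begin{lemma}\label{l:dict}
Let $I$ be a nonempty countable set and let $f,g\colon n^I\to n$ be Borel maps that send the constant function $i$ to $i$ for each $i<n$. Suppose that $f(u)\neq g(u')$ whenever $u$ and $u'$ differ at every point. Then there is a $t\in I$ such that $f(u)=g(u)=u(t)$ for all $u$.
\end{lemma}

\begin{proof}
Call $u$ and $u'$ adjacent if they differ at every point. The assumptions are symmetric in $f$ and $g$. If $i\notin\ran(u)$, then $u$ is adjacent to the constant $i$. So $f(u)$ and $g(u)$ belong to $\ran(u)$.

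For $J\subset I$ and $i\neq j$, let $[J;i,j]$ be the function with value $i$ on $J$ and $j$ off $J$. It is adjacent to $[J;k,i]$ for every $k\neq i$. Therefore
\[f([J;i,j])=i\implies g([J;k,i])=k\qquad(k\neq i),\]
and the same holds with $f$ and $g$ interchanged. For distinct $i,j,k$, applying this along $(i,j)\to(k,i)\to(j,k)\to(i,j)$ interchanges $f$ and $g$ and keeps the pair. Applying it along $(i,j)\to(j,i)\to(k,j)$ and along $(i,j)\to(k,i)\to(i,k)$ changes one entry of the pair. So, for fixed $J$, the statements $h([J;i,j])=i$, where $h\in\{f,g\}$ and $i\neq j$, are all equivalent. Call $J$ \emph{large} if they hold.

Since $[J;0,1]=[I\setminus J;1,0]$, exactly one of $J$ and $I\setminus J$ is large. If $J\subset J'$, then $[J;0,1]$ is adjacent to $[J';2,0]$, so supersets of large sets are large. In particular, any two large sets intersect.

Let $u$ be arbitrary, $i=f(u)$, $J=u^{-1}(i)$ and $j\neq i$. Then $u$ is adjacent to $[J;j,i]$, so $g([J;j,i])=j$ and $J$ is large. Likewise $u^{-1}(g(u))$ is large. As $n\geq3$, it follows that every partition of $I$ into three sets has a large piece. If $J$ and $J'$ are large, then $J\setminus J'$ and $I\setminus J$ are not, so $J\cap J'$ is large.

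Thus the large sets form an ultrafilter, and $f(u)=g(u)$ is the value that $u$ takes on a large set. This ultrafilter is Borel, hence principal \cite[8.50]{Kec}.
\end{proof}

\begin{lemma}\label{l:robust}
Let $T$ be well-founded and let $\G$ be a Borel graph. If $\chi_B(\G\times\W(T))\leq n$, then $\chi_B(\G)\leq n$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a Borel $n$-coloring of the product. The vertices of $\W(T)$ of level $0$ form a copy of $K_n$, and we denote them by $(0,i)$, $i<n$. For a vertex $v$ of $\G$ define $\sigma_v\colon n\to n$ by $\sigma_v(i)=\gamma(v,(0,i))$. Then
\begin{equation}\label{e:sigma}
\sigma_v(i)\neq\sigma_{v'}(j)\quad\text{whenever $v,v'$ are adjacent and $i\neq j$.}
\end{equation}

We claim that $\sigma_v$ is not injective if $v$ has a neighbor $v'$. Otherwise $\sigma_{v'}=\sigma_v$ by \eqref{e:sigma}, and after permuting the colors we may assume that both are the identity. Put $f_k(u)=\gamma(v,(k,u))$ and $g_k(u)=\gamma(v',(k,u))$. The constant function $i$ of level $k$ is adjacent to $(0,j)$ for all $j\neq i$, so both $f_k$ and $g_k$ send it to $i$. By Lemma \ref{l:dict}, there is a $t_k\in T^+_k$ with $f_k(u)=g_k(u)=u(t_k)$ for all $u$.

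Let $u\colon T^+_k\to n$ be $0$ at $t_k$ and $1$ elsewhere, and let $u'(t)=1-u(t\res k)$ for $t\in T^+_{k+1}$. Then $(k,u)$ and $(k+1,u')$ are adjacent. So $u'(t_{k+1})=g_{k+1}(u')\neq f_k(u)=0$, which means that $t_{k+1}\res k=t_k$. Thus $\bigcup_kt_k$ is a branch of $T^+$. This contradiction proves the claim.

Let $d(v)$ be the least color that $\sigma_v$ takes at least twice, and let $d(v)=0$ if there is none. The map $d$ is Borel. If $v$ and $v'$ are adjacent, then by the claim and \eqref{e:sigma} the map $\sigma_{v'}$ takes the value $d(v')$ and omits the value $d(v)$. So $d$ is an $n$-coloring of $\G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
If $\kappa=\aleph_0$, apply Theorem \ref{t:belowshift} to $\G\times\GS$ and fix any $r$.

Suppose that $\kappa=n+1$ is finite, and let $\Gamma(T)=\G\times\W(T)$. By Lemma \ref{l:robust}, $\chi_B(\Gamma(T))\geq\kappa$ for every well-founded $T$. Apply Theorem \ref{t:general}, fix any $r$, and put
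\[\G_z=\bigsqcup_{w\in\oom}\G\times\W(T_{z,(r,w)}).\]
The projection shows that $\G_z\leq_B\G$. If $z\notin A$, then $\chi_B(\G_z)\geq\kappa$. If $z\in A$, then branches of the trees $T_{z,(r,w)}$ can be chosen in a Borel way, and \eqref{e:dict} gives a Borel $n$-coloring of $\G_z$.

For the last statement, take $A$ to be $\bst$ but not $\mathbf{\Pi}^1_2$. The set $\{z:(\exists j)\ \Hh_j\leq_B\G_z\}$ is disjoint from $A$, and it is $\bst$ by Fact \ref{f:upper}. So it is not the whole complement of $A$. Any $z$ outside both sets gives the required graph $\G'=\G_z$.
\end{proof}

\section{Relation to Hedetniemi's conjecture and open problems}\label{s:hed}

Hedetniemi conjectured that the chromatic number of a product of two finite graphs is the minimum of the chromatic numbers of the factors. Shitov \cite{Shi} disproved this, and Raanes \cite{Raa} found finite graphs of arbitrarily large chromatic numbers with a $4$-colorable product. On the other hand, by a theorem of El-Zahar and Sauer \cite{ES}, a product of finite graphs is $3$-colorable only if one of the factors is.

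For Borel graphs we have $\chi_B(\G\times\Hh)\leq\min\{\chi_B(\G),\chi_B(\Hh)\}$, and the left side is at least $3$ if the right side is \cite{CMSV}. For countable values there are no further restrictions. This answers \cite[Question 4.2]{He}; the triples $(\aleph_0,4,3)$ and $(4,4,3)$ are due to He.

\begin{corollary}\label{c:triples}
Let $3\leq\mu\leq\kappa,\lambda\leq\aleph_0$. There are Borel graphs $\G$ and $\Hh$ with $\chi_B(\G)=\kappa$, $\chi_B(\Hh)=\lambda$ and $\chi_B(\G\times\Hh)=\mu$.
\end{corollary}

\begin{proof}
By Theorem \ref{t:main} there are Borel graphs $\G_0$ and $\G_1$ of Borel chromatic number $\aleph_0$ with a Borel $3$-colorable product. We have $\chi_B(K_\kappa\times\G_0)=\kappa$. Indeed, given a Borel coloring of this product with $k<\kappa$ colors, we could color $v\in\G_0$ by the least color that occurs twice on $K_\kappa\times\{v\}$, as in the proof of Lemma \ref{l:robust}. Similarly $\chi_B(K_\lambda\times\G_1)=\lambda$.

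Let $\G=(K_\kappa\times\G_0)\sqcup K_\mu$ and $\Hh=(K_\lambda\times\G_1)\sqcup K_\mu$. Their product is the disjoint sum of a graph below $\G_0\times\G_1$ and of three graphs below $K_\mu$, one of which contains $K_\mu$.
\end{proof}

Theorem \ref{t:belowshift} preserves the isomorphism types of components, so it also strengthens the bounded degree antibasis theorem of \cite{BCGGRV}.

\begin{corollary}
For every $\Delta\geq3$ there are $2^{\aleph_0}$ many $\Delta$-regular acyclic Borel graphs of Borel chromatic number $\Delta+1$ such that the product of any two is Borel $3$-colorable.
\end{corollary}

\begin{proof}
By \cite[Theorem 1.1 and Section 3]{BCGGRV}, there is a $\Delta$-regular acyclic Borel graph below $\GS$ with Borel chromatic number $\Delta+1$, namely $\mathbf{Hom}^{ac}(T_\Delta,\GS)$. Apply Theorem \ref{t:belowshift} to it with $A=\emptyset$.
\end{proof}

We also obtain an analogue for $\leq_B$ of the embedding theorem of Adams and Kechris \cite{AK} for countable Borel equivalence relations.

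\begin{corollary}
Let $\G\leq_B\GS$ be a Borel graph with $\chi_B(\G)\geq4$. One can assign to each Borel set $R\subset\oom$ a Borel graph $\G_R\leq_B\G$ so that $\G_R\leq_B\G_{R'}$ if and only if $R\subset R'$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{t:belowshift} with $A=\emptyset$, fix $z$, and let $\G_R=\bigsqcup_{r\in R}\G_{z,r}$. Clearly $R\subset R'$ implies $\G_R\leq_B\G_{R'}$. If $r\in R\setminus R'$ and $\G_R\leq_B\G_{R'}$, then $\G_{z,r}$ is below the Borel $3$-colorable graph $\G_{z,r}\times\G_{R'}$, a contradiction.
\end{proof}

Our results fall short of full generality in two places. The first is the additional hypothesis in Theorem \ref{t:local}, which can be verified in the following cases.

\begin{proposition}\label{p:cases}
A Borel graph $\G$ satisfies $\chi_B(\G\times\GS)=\aleph_0$ if any of the following holds:
\begin{enumerate}
\item some subgraph of $\GS$ of infinite Borel chromatic number is below $\G$,
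\item the classical chromatic number of $\G$ is infinite,
\item $\chi_B(\G)$ is uncountable.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1), that subgraph is below $\G\times\GS$.

In case (2), let $k$ be finite. By compactness $\G$ has a finite subgraph $F$ that is not $k$-colorable. If $\gamma$ were a Borel $k$-coloring of $F\times\GS$, then the Galvin--Prikry theorem would give an $x$ with $\gamma(\cdot,x)=\gamma(\cdot,\Sh(x))$, and this map would be a $k$-coloring of $F$.

In case (3) we have $\mathbb{G}_0\leq_B\G$ by \cite{KST}, so by (1) it is enough to check that $\GS\leq_B\mathbb{G}_0$. Recall that $\mathbb{G}_0$ is defined from sequences $s_m\in2^m$ such that every finite binary sequence is extended by some $s_m$. Two points of $2^\N$ are adjacent if they differ at exactly one coordinate $m$ and both extend $s_m$. Choose $a\in2^\N$ and $m_0<m_1<\cdots$ such that $a$ extends every $s_{m_k}$. The map that sends $x\in\omm$ to the result of flipping the coordinates $m_k$, $k\in x$, of $a$ is a continuous homomorphism.
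\end{proof}

\begin{question}
Does Theorem \ref{t:local} hold for $\kappa=\aleph_0$ without the assumption on $\G\times\GS$? At least, is it true that no Borel graph is $\leq_B$-minimal among those of infinite Borel chromatic number?
\end{question}

The second is that Theorem \ref{t:belowshift} produces graphs with colorable products below $\G$ only if $\chi_B(\G\times\GS)\geq4$. The following remark explains why the graphs $\W(T)$ do not help here in the obvious way.

\begin{remark}\label{r:det}
Let $(T_w)_{w\in\oom}$ and $(T'_{w'})_{w'\in\oom}$ be Borel families of trees, and suppose that a Borel map assigns to every pair $(w,w')$ a branch of $T_w$ or of $T'_{w'}$. Then one of the two families admits a Borel choice of branches. To see this, consider the game in which I plays $w$, II plays $w'$, and I wins if the map returns a branch of $T'_{w'}$. By Borel determinacy one of the players has a winning strategy. Composing it with the map gives a Borel choice of branches for the family of the other player. Hence, for the families $\Gamma$ used above and $z\notin A$, the argument $x$ and the third alternative cannot be removed from Theorem \ref{t:general}(3).
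\end{remark}

\begin{question}
Let $n\geq3$ be finite and let $\G$ be a Borel graph with $\chi_B(\G)>n$. Are there Borel graphs $\G_0,\G_1\leq_B\G$, neither of them Borel $n$-colorable, such that $\G_0\times\G_1$ is Borel $n$-colorable?
\end{question}

\begin{thebibliography}{99}

\bibitem{AK} S. Adams and A. S. Kechris, \emph{Linear algebraic groups and countable Borel equivalence relations}, J. Amer. Math. Soc. 13 (2000), 909--943.

\bibitem{BGS} M. Bellare, O. Goldreich and M. Sudan, \emph{Free bits, PCPs, and nonapproximability---towards tight results}, SIAM J. Comput. 27 (1998), 804--915.

\bibitem{BCGGRV} S. Brandt, Y.-J. Chang, J. Greb\'ik, C. Grunau, V. Rozho\v{n} and Z. Vidny\'anszky, \emph{On homomorphism graphs}, Forum Math. Pi 12 (2024); arXiv:2111.03683.

\bibitem{CMSV} R. Carroy, B. D. Miller, D. Schrittesser and Z. Vidny\'anszky, \emph{Minimal definable graphs of definable chromatic number at least three}, Forum Math. Sigma 9 (2021), e7.

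\bibitem{CM} C. T. Conley and B. D. Miller, \emph{An antibasis result for graphs of infinite Borel chromatic number}, Proc. Amer. Math. Soc. 142 (2014), 2123--2133.

\bibitem{DT} C. A. Di Prisco and S. Todor\v{c}evi\'c, \emph{Basis problems for Borel graphs}, Zb. Rad. (Beogr.) 17(25) (2015), 33--51.

\bibitem{ES} M. El-Zahar and N. W. Sauer, \emph{The chromatic number of the product of two $4$-chromatic graphs is $4$}, Combinatorica 5 (1985), 121--126.

\bibitem{GH} J. Greb\'ik and C. Higgins, \emph{Complexity of finite Borel asymptotic dimension}, arXiv:2411.08797.

\bibitem{GV} J. Greb\'ik and Z. Vidny\'anszky, \emph{Complexity of linear equations and infinite gadgets}, arXiv:2501.06114.

\bibitem{GL} D. Greenwell and L. Lov\'asz, \emph{Applications of product colouring}, Acta Math. Acad. Sci. Hungar. 25 (1974), 335--340.

\bibitem{He} J. He, \emph{A four-color counterexample to Hedetniemi's conjecture for Borel graphs}, arXiv:2612.03444.

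\bibitem{Kec} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{KST} A. S. Kechris, S. Solecki and S. Todor\v{c}evi\'c, \emph{Borel chromatic numbers}, Adv. Math. 141 (1999), 1--44.

\bibitem{Peq} Y. Pequignot, \emph{Finite versus infinite: an insufficient shift}, Adv. Math. 320 (2017), 244--249.

\bibitem{Raa} S. Raanes, \emph{Counterexamples to the weak Hedetniemi conjecture}, arXiv:2608.07818.

\bibitem{Shi} Y. Shitov, \emph{Counterexamples to Hedetniemi's conjecture}, Ann. of Math. (2) 190 (2019), 663--667.

\bibitem{Sim} S. G. Simpson, \emph{Subsystems of second order arithmetic}, second edition, Cambridge University Press, 2009.

\bibitem{Sol} R. M. Solovay, \emph{Hyperarithmetically encodable sets}, Trans. Amer. Math. Soc. 239 (1978), 99--122.

\bibitem{Tho} R. Thornton, \emph{An algebraic approach to Borel CSPs}, arXiv:2203.16712.

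\bibitem{TV} S. Todor\v{c}evi\'c and Z. Vidny\'anszky, \emph{A complexity problem for Borel graphs}, Invent. Math. 226 (2021), 225--249.

\end{thebibliography}

\end{document}
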